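\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newenvironment{tpar}[1]{\begin{para}\textbf{#1.}}{\end{para}}

\newcommand{\oo}{$\infty$}
\newcommand{\Gl}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pin}{\Pi_\infty}

\title[On the homotopy groups of Grothendieck $\infty$-groupoids]
{On the homotopy groups of\\ Grothendieck $\infty$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Ara on the homotopy theory of
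Grothendieck \oo-groupoids. The independence of the homotopy groups from all
choices, and the characterization of weak equivalences, rest on a division
lemma. We obtain this lemma by a descending induction in which no inverse map
is constructed. For an object $X$ of a model category whose objects are all
fibrant, we identify the homotopy groups of $X$ with those of its fundamental
\oo-groupoid by means of the connecting morphism of a single cartesian square.
\end{abstract}

\maketitle

\section*{Introduction}

In \emph{Pursuing Stacks} \cite{Groth}, Grothendieck proposed to describe
homotopy types by globular sets with operations. These operations obey one
rule: two parallel ways of composing a pasting diagram are joined by a higher
arrow. Maltsiniotis gave a systematic account of the definition in
\cite{Malt}. Its homotopy theory was developed by Ara in \cite{Ara}, with a
dimension bound added to the rule, which we keep.

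Ara's paper has two principal results. The first concerns an arbitrary
\oo-groupoid $G$. For an $(n-1)$-arrow $u$, the group of homotopy classes of
$n$-arrows $u \to u$ is naturally isomorphic to the $n$-th homotopy group of
$G$ at the $0$-source of $u$ \cite[Theorem 4.13]{Ara}. It follows that
homotopy groups are independent of choices and that weak equivalences have
four equivalent descriptions \cite[Theorem 4.18]{Ara}, as Simpson had shown
in a strict setting \cite{Simpson}. The second result concerns an object $X$
of a model category whose objects are all fibrant. The homotopy groups of the
fundamental \oo-groupoid $\Pin(X)$ are canonically isomorphic to those of $X$
\cite[Theorem 8.7]{Ara}.

\bigskip

We give simpler proofs of both results, in their original generality. No
result of \cite{Ara} is used.

The difficulty in the first result is the division lemma
\cite[Lemma 4.12]{Ara}, which says that composition with a fixed arrow
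$\gamma$, in any codimension, is bijective on homotopy classes. Composition
with an inverse of $\gamma$ does not undo it, since the boundary has changed
in all the intermediate dimensions. Ara builds an inverse map by correcting
the boundary with several mutually recursive families of arrows. Fujii,
Hoshino and Maehara use a related padding construction for weak
$\omega$-categories \cite{FHM}. The shortest proof we know is in the recent
preprint \cite[Section 2.2]{OpenAI} on the homotopy hypothesis. It reduces the
corrections to one recursion on generic composites. It then transfers them to
an arbitrary arrow with the appropriate boundary, in order to construct the
inverse map.

We construct no inverse and correct no boundary. We show instead that
\emph{two parallel families of operations induce the same map on homotopy
classes, up to a bijection of their targets}. Two such families $\varphi$ and
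$\psi$ are joined in their lowest dimension by a coherence $\theta$. The two
sides $\theta * \varphi$ and $\psi * \theta$ of the naturality square of
$\theta$ are again parallel families, starting one dimension higher. This is
the whole induction step. The same statement shows that the isomorphism of
\cite[Theorem 4.13]{Ara} is canonical, a fact announced without proof in
\cite[Remark 4.16]{Ara}. The passage to the naturality square is a known
device. It underlies the cylinders of Lafont, M\'etayer and Worytkiewicz for
strict $\omega$-categories \cite{LMW}, and the natural equivalences with which
Chanavat and Hadzihasanovic prove a division lemma for diagrammatic sets
\cite{CH}. Here it needs no accompanying calculus, because every naturality
square is filled by Grothendieck's rule.

Ara's proof of the second result, the only one we know, uses Quillen's
correspondence between left and right homotopies and a natural bijection
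$\pi_1(X,x) \cong \pi_0(\Omega_x X)$. It applies them in the model categories
of objects under each sphere. We use none of this. We show that a cartesian
square of \oo-groupoids with two contractible corners, along a fibration, has
a connecting isomorphism given by a one-line formula. Applied to the based
path object of $X$, it shifts the homotopy groups by one. This is a globular
form of the classical argument with the path fibration (compare
\cite[Section I.3]{Quillen}).

\bigskip

Section 1 collects the definitions and the elementary facts about operations.
Section 2 contains the division lemma and the first result (Theorems
\ref{thm:base} and \ref{thm:we}). In Section 3, which is independent of
Section 2, we construct the connecting isomorphism. Section 4 recalls the
fundamental \oo-groupoid and the homotopy groups of an object of a model
category. They are compared in Section 5 (Theorem \ref{thm:main}).

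\section{The language of operations}

\begin{tpar}{Globular sets}
The category $\Gl$ has objects $D_k$, $k \ge 0$. It is generated by morphisms
$\sigma, \tau : D_k \to D_{k+1}$ subject to $\sigma\sigma = \tau\sigma$ and
$\sigma\tau = \tau\tau$. A presheaf $G$ on $\Gl$ consists of sets $G_k$ of
\emph{$k$-arrows}, called \emph{objects} when $k = 0$, with source and target
maps $s, t : G_{k+1} \to G_k$. We write $u : su \to tu$, and $s_i u$, $t_i u$
for the iterated source and target of $u$ in dimension $i$. Two $k$-arrows are
\emph{parallel} if $k = 0$ or if they have the same source and the same
target.
\end{tpar}

\begin{tpar}{Grothendieck \oo-groupoids}
Let $C$ be a category with a functor $\Gl \to C$. A \emph{globular sum} in $C$
is a colimit
\[
S = D_{i_1} \amalg_{D_{j_1}} D_{i_2} \amalg_{D_{j_2}} \dots
\amalg_{D_{j_{m-1}}} D_{i_m}, \qquad j_l < i_l,\ j_l < i_{l+1},
\]
where $D_{j_l}$ maps to the left by an iterate of $\sigma$ and to the right by
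an iterate of $\tau$. Its \emph{dimension} is the largest $i_l$. One calls $C$
a \emph{contractible globular extension} if all globular sums exist and if,
for each globular sum $S$ of dimension at most $k+1$, any two parallel
$k$-arrows of the globular set $\Hom_C(D_\bullet, S)$ are the source and the
target of a $(k+1)$-arrow.

We fix such a $C$ throughout. No freeness is assumed, so coherators and the
formal coherators of \cite{Ara} are special cases. An \emph{\oo-groupoid} is a
presheaf $G$ on $C$ that takes globular sums to limits. Thus $G(S)$ is the set
of tuples $(u_1, \dots, u_m)$ with $u_l \in G_{i_l}$ and
$s_{j_l}u_l = t_{j_l}u_{l+1}$. Morphisms and limits of \oo-groupoids are those
of presheaves.
\end{tpar}

\begin{tpar}{Operations and coherence}
An \emph{operation} of \emph{arity} a globular sum $S$ is a map
$G(S) \to G_k$ natural in the \oo-groupoid $G$. Two operations
$\varphi, \psi : G(S) \to G_k$ are \emph{parallel} if $\varphi(z)$ and
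$\psi(z)$ are parallel for all $G$ and $z$. Representable presheaves are
\oo-groupoids, so by the Yoneda lemma these operations are the morphisms
$D_k \to S$ of $C$. Contractibility therefore says the following.
\begin{quote}
\emph{Coherence.} If $\varphi, \psi : G(S) \to G_k$ are parallel operations
and $\dim S \le k+1$, there is an operation $\theta : G(S) \to G_{k+1}$ with
$\theta(z) : \varphi(z) \to \psi(z)$.
\end{quote}
\end{tpar}

\begin{tpar}{Units, compositions and inverses}\label{par:choices}
By coherence, we can choose unit operations $u \mapsto (1_u : u \to u)$. We
write $1^k_u$ for the iterated unit of $u$ in dimension $k$, with $1^k_u = u$
if $u \in G_k$. For $k > i$, we also choose operations on $k$-arrows
\[
(\gamma, \alpha) \mapsto \gamma *_i \alpha
\quad (\text{for } s_i\gamma = t_i\alpha)
\qquad\text{and}\qquad
\alpha \mapsto w_i\alpha .
\]
For $k = i+1$, we require $\gamma *_i \alpha : s\alpha \to t\gamma$ and
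$w_i\alpha : t\alpha \to s\alpha$. For $k > i+1$, we require that they commute
with $s$ and $t$. They exist by induction on $k$: the prescribed source and
target are parallel operations with values in $G_{k-1}$, whose arity has
dimension $k$.
\end{tpar}

\begin{tpar}{Homotopy}
Two $n$-arrows are \emph{homotopic}, written $u \sim v$, if there is an
$(n+1)$-arrow $u \to v$. The unit, $w_n$ and $*_n$ show that this is an
equivalence relation. We write $[u]$ for the class of $u$. For $i < n$, the
relation is compatible with $*_i$, as one sees by applying $*_i$ to the
homotopies.
\end{tpar}

\begin{prop}\label{prop:varpi}
Let $G$ be an \oo-groupoid and let $n \ge 1$. The $(n-1)$-arrows and the
classes of $n$-arrows form a groupoid $\varpi_n(G)$ under $*_{n-1}$. It is
functorial in $G$ and independent of the choices of \ref{par:choices}. For
$i < n-1$, the composition $*_i$ induces a functor
\[
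\varpi_n(G) \times_{G_i} \varpi_n(G) \to \varpi_n(G).
\]
\end{prop}

\begin{proof}
The associativity, unit and inverse laws for $*_{n-1}$ each compare two
parallel operations with values in $G_n$, whose arity has dimension $n$. So
does the exchange law
\[
(\gamma' *_{n-1} \gamma) *_i (\alpha' *_{n-1} \alpha) \sim
(\gamma' *_i \alpha') *_{n-1} (\gamma *_i \alpha),
\]
and so does the comparison of two choices of $*_{n-1}$. All of them hold up to
homotopy by coherence. In a groupoid, identities are determined by
composition, and a map of groupoids preserving composition is a functor.
Finally, morphisms of \oo-groupoids commute with operations.
\end{proof}

\begin{tpar}{Homotopy groups}
We write composition in $\varpi_n(G)$ by juxtaposition. For
$u, v \in G_{n-1}$ and $x \in G_0$, we set
\[
\pi_n(G,u,v) = \Hom_{\varpi_n(G)}(u,v), \quad
\pi_n(G,u) = \pi_n(G,u,u), \quad
\pi_n(G,x) = \pi_n(G,1^{n-1}_x),
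\]
and $\pi_0(G) = G_0/{\sim}$. A morphism $f : G \to H$ is a \emph{weak
equivalence} if $\pi_0(f)$ is bijective and $\pi_n(G,x) \to \pi_n(H,fx)$ is
bijective for all $n \ge 1$ and $x \in G_0$.
\end{tpar}

\section{Division and weak equivalences}

In this section, $G$ is an \oo-groupoid.

\begin{tpar}{Multiplication maps}
Let $i < n-1$, let $\gamma : u' \to v'$ be an $n$-arrow, and let $u, v$ be
parallel $(n-1)$-arrows. If $s_i\gamma = t_i u$, we have a map
\[
L_\gamma : \pi_n(G,u,v) \to \pi_n(G,\, u' *_i u,\, v' *_i v), \qquad
[\alpha] \mapsto [\gamma *_i \alpha].
\]
If $t_i\gamma = s_i u$, we have similarly a map
$R_\gamma : [\alpha] \mapsto [\alpha *_i \gamma]$. We call these the
\emph{multiplication maps of level $i$}.
\end{tpar}

\begin{tpar}{Families of operations}
For $k > i$, let $Z^i_k = G_k \times_{G_i} G_k$ be the set of pairs
$(\gamma,\alpha)$ of $k$-arrows with $s_i\gamma = t_i\alpha$. Parallelism of
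pairs, and their sources and targets in dimensions greater than $i$, are
defined componentwise.

For $j > i$, a \emph{$j$-family on $Z^i$} is a sequence of operations
$\varphi : Z^i_k \to G_k$, $k \ge j$, such that $s\varphi(z) = \varphi(sz)$
and $t\varphi(z) = \varphi(tz)$ whenever $k > j$. Two $j$-families are
\emph{parallel} if their operations in dimension $k = j$ are parallel.
\end{tpar}

\begin{lemma}[Comparison and division]\label{lemma:div}
Let $0 < j < n$.
\begin{enumerate}
\item[(a)] Let $i < j$, let $\varphi, \psi$ be parallel $j$-families on $Z^i$,
and let $a, b \in Z^i_{n-1}$ be parallel. There is a bijection
\[
T : \pi_n(G, \varphi(a), \varphi(b)) \to \pi_n(G, \psi(a), \psi(b))
\]
such that $T[\varphi(z)] = [\psi(z)]$ for all $z : a \to b$ in $Z^i_n$.
\item[(b)] The multiplication maps of level $j-1$ on classes of $n$-arrows are
bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
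We fix $n$ and use descending induction on $j$.

(a) Coherence gives an operation $\theta : Z^i_j \to G_{j+1}$ with
$\theta(y) : \varphi(y) \to \psi(y)$. For $k > j$ and $z \in Z^i_k$, set
\[
\varphi'(z) = 1^k_{\theta(t_j z)} *_j \varphi(z)
\qquad\text{and}\qquad
\psi'(z) = \psi(z) *_j 1^k_{\theta(s_j z)} .
\]
These composites are defined, since $t_j\varphi(z) = \varphi(t_j z)$ and
$s_j\psi(z) = \psi(s_j z)$. For $k > j+1$ they commute with $s$ and $t$, and
for $k = j+1$ both go from $\varphi(sz)$ to $\psi(tz)$. So $\varphi'$ and
$\psi'$ are parallel $(j+1)$-families.

If $j = n-1$, coherence gives $\varphi'(z) \sim \psi'(z)$ for $z : a \to b$.
This means that $[\theta(b)][\varphi(z)] = [\psi(z)][\theta(a)]$ in
$\varpi_n(G)$, and we take $T(\xi) = [\theta(b)]\,\xi\,[\theta(a)]^{-1}$.

If $j < n-1$, then $a$, $b$ and all $z : a \to b$ have the same $s_j$ and the
same $t_j$. Hence $[\varphi'(z)] = L[\varphi(z)]$ and
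$[\psi'(z)] = R[\psi(z)]$ for two fixed multiplication maps of level $j$,
\begin{align*}
L &: \pi_n(G,\varphi(a),\varphi(b)) \to \pi_n(G,\varphi'(a),\varphi'(b)), \\
R &: \pi_n(G,\psi(a),\psi(b)) \to \pi_n(G,\psi'(a),\psi'(b)).
\end{align*}
By induction, $L$ and $R$ are bijective and (a) provides a bijection $T'$ for
$\varphi'$ and $\psi'$. We take $T = R^{-1}T'L$.

(b) Let $i = j-1$. The formulas
\[
\varphi(\gamma,\alpha) = w_i\gamma *_i (\gamma *_i \alpha)
\qquad\text{and}\qquad
\psi(\gamma,\alpha) = \alpha
\]
define $j$-families on $Z^i$. They are parallel, since in dimension $j$ both
go from $s\alpha$ to $s\gamma = t\alpha$. Part (a), with $a = (u',u)$ and
$b = (v',v)$, gives a bijection $T$ such that
$T L_{w_i\gamma} L_\gamma = \id$ on $\pi_n(G,u,v)$. So
$L_{w_i\gamma}L_\gamma$ is bijective, and $L_\gamma$ is injective. This holds
for all $\gamma$, $u$ and $v$, so $L_{w_i\gamma}$ is injective too. Therefore
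$L_\gamma$ is bijective. The same argument with
$(\alpha *_i \gamma) *_i w_i\gamma$ applies to $R_\gamma$.
\end{proof}

\begin{rem}
Part (b) is Ara's division lemma. The composite
$w_i\gamma *_i (\gamma *_i \alpha)$ and the final appeal to injectivity come
from his proof. Families of operations compatible with sources and targets
also appear in \cite[Section 2.2]{OpenAI}. The rest of this section follows
Ara's deductions, with the addition of the independence statement in the next
theorem.
\end{rem}

\begin{thm}\label{thm:base}
Let $n \ge 2$ and let $u, v$ be $(n-1)$-arrows with $s_0u = t_0v$. There is an
isomorphism $\pi_n(G,u) \cong \pi_n(G,v)$, natural in $(G,u,v)$ and
independent of the choices of \ref{par:choices}.
\end{thm}

\begin{proof}
The natural maps of level $0$
\[
\pi_n(G,u) \xrightarrow{\ R_{1_v}\ } \pi_n(G, u *_0 v)
\xleftarrow{\ L_{1_u}\ } \pi_n(G,v)
\]
are homomorphisms by Proposition \ref{prop:varpi} and bijections by Lemma
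\ref{lemma:div}(b). The resulting isomorphism sends $[\gamma]$ to $[\alpha]$
if and only if $[\gamma *_0 1_v] = [1_u *_0 \alpha]$. The classes of $1_u$ and
$1_v$ do not depend on choices. Two choices of $*_0$ are parallel
$1$-families on $Z^0$. By Lemma \ref{lemma:div}(a) with $a = b = (u,v)$, the
equation holds for one of them if and only if it holds for the other.
\end{proof}

\begin{coro}\label{coro:base}
Let $n \ge 1$.
\begin{enumerate}
\item For $u \in G_{n-1}$, there is a natural isomorphism
$\pi_n(G,u) \cong \pi_n(G,s_0u)$.
\item Up to a canonical natural isomorphism, $\pi_n(G,x)$ is independent of
the choices of \ref{par:choices}.
\item A $1$-arrow $\ell : x \to y$ induces an isomorphism
$\pi_n(G,x) \cong \pi_n(G,y)$.
\end{enumerate}
\end{coro}

\begin{proof}
For $n = 1$, this follows from Proposition \ref{prop:varpi}. For $n \ge 2$,
apply the theorem to the pair $(u, 1^{n-1}_{s_0u})$ for (1), to two choices of
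$1^{n-1}_x$ for (2), and to the pairs $(1^{n-1}_\ell, 1^{n-1}_x)$ and
$(1^{n-1}_y, 1^{n-1}_\ell)$ for (3).
\end{proof}

\begin{thm}\label{thm:we}
For a morphism $f : G \to H$ of \oo-groupoids, the following are equivalent.
\begin{enumerate}
\item The morphism $f$ is a weak equivalence.
\item The map $\pi_0(f)$ is bijective, and so is $\pi_n(G,u) \to \pi_n(H,fu)$
for all $n \ge 1$ and $u \in G_{n-1}$.
\item The functor $\varpi_1(f)$ is an equivalence, and
$\pi_n(G,u,v) \to \pi_n(H,fu,fv)$ is bijective for all $n \ge 2$ and all
parallel $u, v \in G_{n-1}$.
\item The functor $\varpi_1(f)$ is full and essentially surjective, and
$\pi_n(G,u,v) \to \pi_n(H,fu,fv)$ is surjective for all $n \ge 2$ and all
parallel $u, v \in G_{n-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{coro:base}(1) gives $(1) \Rightarrow (2)$. The implications
$(3) \Rightarrow (2) \Rightarrow (1)$ and $(3) \Rightarrow (4)$ are clear.

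Assume (4). If $\alpha, \beta$ are parallel $n$-arrows with
$f\alpha \sim f\beta$, where $n \ge 1$, then surjectivity on
$\pi_{n+1}(G,\alpha,\beta)$ gives $\alpha \sim \beta$. So each $\varpi_n(f)$
is faithful, and (3) holds.

Assume (2). Each $\varpi_n(f)$ is injective on automorphism groups, hence
faithful, and $\pi_0(f)$ is injective. So parallel arrows of any dimension
with homotopic images are homotopic. Let $u, v \in G_{n-1}$ be parallel, with
$n \ge 1$. If $\pi_n(H,fu,fv)$ is empty, so is $\pi_n(G,u,v)$. Otherwise there
is an arrow $u \to v$. Composition with this arrow and with its image
identifies $\pi_n(G,u,v) \to \pi_n(H,fu,fv)$ with the bijection
$\pi_n(G,u) \to \pi_n(H,fu)$. Since $\pi_0(f)$ is surjective, (3) holds.
\end{proof}

\section{The connecting isomorphism}

\begin{tpar}{Contractible \oo-groupoids and fibrations}
We call an \oo-groupoid $E$ \emph{contractible} if it has an object and any
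two parallel arrows of $E$, in any dimension $k \ge 0$, are homotopic. Then
$\varpi_n(E)$ has exactly one morphism between any two parallel
$(n-1)$-arrows. We call a morphism $p : E \to G$ a \emph{fibration} if, for
all $k \ge 0$ and $u \in E_k$, every $(k+1)$-arrow of $G$ with source $pu$ is
the image of a $(k+1)$-arrow with source $u$.
\end{tpar}

\begin{prop}\label{prop:delta}
Consider a cartesian square of \oo-groupoids
\[
\xymatrix{
F \ar[r]^{\iota} \ar[d]_q & E \ar[d]^p \\
B \ar[r]_m & G
}
\]
in which $p$ is a fibration and $B$ and $E$ are contractible. Let
$g = p\iota = mq$ and let $c \in F_0$. For $n \ge 2$, there is a canonical
isomorphism
\[
\delta : \pi_{n-1}(F,c) \to \pi_n(G,gc),
\]
natural with respect to morphisms of such squares that preserve $c$.
\end{prop}

\begin{proof}
Let $e = 1^{n-1}_c$, let $\Lambda$ be the set of $(n-1)$-arrows of $F$
parallel to $e$, and write $*$ for $*_{n-2}$. Then $\pi_{n-1}(F,c)$ is
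$\Lambda/{\sim}$, with product $*$ and unit $[e]$. For $v, w \in \Lambda$, let
\[
E_{v,w},\ B_{v,w} \in \pi_n(G, gv, gw)
\]
be the images of the unique morphism $\iota v \to \iota w$ of $\varpi_n(E)$
and of the unique morphism $qv \to qw$ of $\varpi_n(B)$. Uniqueness gives
\[
E_{v,w}E_{u,v} = E_{u,w}
\qquad\text{and}\qquad
E_{v,w} * E_{v',w'} = E_{v*v',\,w*w'},
\]
and likewise for $B$. We define
\[
\delta(w) = B_{e,w}^{-1}\,E_{e,w} \in \pi_n(G,ge) = \pi_n(G,gc).
\]
This formula involves no choice and is natural.

\smallskip
\noindent 1. \emph{The map $\delta$ is well defined and injective on classes.}
We have
\[
\delta(w) = B_{e,v}^{-1}\,\big(B_{v,w}^{-1}E_{v,w}\big)\,E_{e,v},
\]
so $\delta(v) = \delta(w)$ if and only if $E_{v,w} = B_{v,w}$. If there is an
arrow $h : v \to w$, both of these are $[gh]$. Conversely, suppose that they
are equal. Choose $h : \iota v \to \iota w$ in $E$ and $k : qv \to qw$ in $B$.
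There is an $(n+1)$-arrow $ph \to mk$, and it lifts to an arrow $h \to h'$ of
$E$. Then $h'$ is parallel to $h$ and $ph' = mk$, so $(k,h')$ is an arrow
$v \to w$ of $F$.

\smallskip
\noindent 2. \emph{The map $\delta$ is surjective.}
Lift an $n$-arrow $\alpha : ge \to ge$ to an arrow $\iota e \to y$ of $E$.
Then $py = mqe$, so $w = (qe, y)$ belongs to $\Lambda$. We have
$E_{e,w} = [\alpha]$ and $B_{e,w} = 1$, whence $\delta(w) = [\alpha]$.

\smallskip
\noindent 3. \emph{The map $\delta$ is a homomorphism.}
Since $e \sim e * e$, step 1 shows that $E_{e,e*e}$ and $B_{e,e*e}$ are the
same morphism $\lambda$. So $E_{e,v*w} = (E_{e,v} * E_{e,w})\lambda$, and
likewise for $B$. As $*$ is a functor (Proposition \ref{prop:varpi}), it
follows that
\[
\delta(v * w) = \lambda^{-1}\big(\delta(v) * \delta(w)\big)\lambda .
\]
We conclude as in the Eckmann--Hilton argument \cite{EH}. Functoriality gives
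$\delta(v) * \delta(w) = (\delta(v) * 1)(1 * \delta(w))$, and $\delta(e) = 1$.
Hence
\[
\delta(v * w) = \delta(v * e)\,\delta(e * w) = \delta(v)\,\delta(w).
\qedhere
\]
\end{proof}

\section{Fundamental \oo-groupoids and Quillen homotopy groups}

From now on, $\M$ is a model category whose objects are all fibrant. An object
$Y$ is \emph{weakly contractible} if $Y \to \ast$ is a weak equivalence, and
hence a trivial fibration. Any morphism between weakly contractible objects is
a weak equivalence.

\begin{tpar}{The functor $\Pin$}
Given a functor $\Gl \to \M$, set $S^{-1} = \varnothing$ and
$S^k = D_k \amalg_{S^{k-1}} D_k$, mapping to $D_{k+1}$ by $(\tau,\sigma)$. A
morphism $S^k \to X$ is thus a pair of parallel $k$-arrows of
$\Hom_\M(D_\bullet, X)$. As in \cite[8.1]{Ara}, we fix the following data.
\begin{itemize}
\item A functor $\Gl \to \M$ such that each $D_k$ is weakly contractible and
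each morphism $S^{k-1} \to D_k$ is a cofibration.
\item An extension $K : C \to \M$ of this functor that preserves globular
sums.
\end{itemize}
The \emph{fundamental \oo-groupoid} of an object $X$ is
$\Pin(X) = \Hom_\M(K(-), X)$. Its $k$-arrows are the morphisms $D_k \to X$.
\end{tpar}

\begin{lemma}\label{lemma:Pi}
The functor $\Pin$ preserves limits, sends weakly contractible objects to
contractible \oo-groupoids, and sends fibrations to fibrations.
\end{lemma}

\begin{proof}
The first assertion is clear. The second is the lifting property of a trivial
fibration $Y \to \ast$ against the cofibrations $S^{k-1} \to D_k$. For the
third, $\sigma : D_k \to S^k \to D_{k+1}$ is a composite of cofibrations
between weakly contractible objects $D_k$ and $D_{k+1}$, hence a trivial
cofibration.
\end{proof}

We now recall the homotopy groups of \cite[Section 7]{Ara}, for a base point
$x : D_0 \to X$.

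\begin{tpar}{Components and fundamental group}
The set $\pi_0(X)$ is the set of morphisms $\ast \to X$ in the homotopy
category. Since $D_0$ is a cofibrant replacement of $\ast$, it is canonically
the set of morphisms $D_0 \to X$ modulo left homotopy
\cite[Section I.1]{Quillen}.

A \emph{cylinder} is a factorization $S^0 \to I \to D_0$ of the codiagonal
into a cofibration $(i_1,i_0)$ and a weak equivalence. A \emph{$2$-cylinder}
for cylinders $I$ and $I'$ is a factorization
$I' \amalg_{S^0} I \to J \to D_0$ of the induced morphism into a cofibration
and a weak equivalence. A \emph{loop} at $x$ is a morphism $h : I \to X$ from
a cylinder, with $hi_0 = hi_1 = x$. Loops $h$ and $h'$ are
\emph{$2$-homotopic} if $(h',h)$ extends to some $2$-cylinder. This is an
equivalence relation, and the classes form the group $\pi_1(X,x)$
\cite[Section I.2, Lemmas 1 and 2, Proposition 1]{Quillen}. The product of
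$h'$ and $h$ is the loop $(h',h)$ on the cylinder $I' \amalg_{D_0} I$ obtained
by identifying $i'_0$ with $i_1$.
\end{tpar}

\begin{tpar}{Loop objects and higher homotopy groups}\label{par:loop}
Choose a path object, that is, a factorization of the diagonal of $X$ into a
trivial cofibration $r : X \to P$ and a fibration
$(p_1,p_0) : P \to X \times X$. The \emph{loop object} $\Omega_xX$ is the
pullback of $(p_1,p_0)$ along $(x,x) : D_0 \to X \times X$. Its base point is
$c_x = (\id, rx)$. For $n \ge 2$, one sets
\[
\pi_n(X,x) = \pi_{n-1}(\Omega_xX, c_x).
\]
Given $f : X \to X'$, the lifting axiom provides a morphism $P \to P'$ of path
objects, compatible with $f$ and with $r$, $p_0$, $p_1$. It induces a morphism
$\Omega_xX \to \Omega_{fx}X'$ sending $c_x$ to $c_{fx}$, which defines
$\pi_n(f)$ inductively. What follows holds for any of these choices.
\end{tpar}

\section{Comparison of the homotopy groups}

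\begin{prop}\label{prop:low}
There are a canonical bijection $\pi_0(X) \cong \pi_0(\Pin(X))$ and a
canonical isomorphism $\pi_1(X,x) \cong \pi_1(\Pin(X),x)$, both natural in
$X$.
\end{prop}

\begin{proof}
Cylinders and $2$-cylinders are weakly contractible. By Lemma \ref{lemma:Pi},
each cylinder $I$ therefore has a $1$-arrow $\ell_I : i_0 \to i_1$ in
$\Pin(I)$, unique up to homotopy. The unit operations give morphisms
$D_2 \to D_1 \to D_0$. They make $D_1$ a cylinder, for which we take
$\ell_{D_1} = \id$, and $D_2$ a $2$-cylinder for two copies of $D_1$.

A left homotopy $h : I \to X$ gives a $1$-arrow $h\ell_I$ with the same
endpoints, and every $1$-arrow is a left homotopy. This proves the assertion
on $\pi_0$.

We send a loop $h : I \to X$ to $[h\ell_I]$, which is natural in $X$. This map
respects $2$-homotopy, because in any $2$-cylinder the images of $\ell_I$ and
$\ell_{I'}$ are parallel, hence homotopic. It is a homomorphism, because in
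the cylinder $I'' = I' \amalg_{D_0} I$ the composite of these images is
parallel, hence homotopic, to $\ell_{I''}$.

In the other direction, we regard a $1$-arrow $x \to x$ as a loop on $D_1$.
This respects homotopy since $D_2$ is a $2$-cylinder, and it is a right
inverse to our map since $\ell_{D_1} = \id$. It is a left inverse because $h$
is $2$-homotopic to $h\ell_I$. Indeed, $I \to \ast$ is a trivial fibration, so
$(\id, \ell_I) : I \amalg_{S^0} D_1 \to I$ extends to any $2$-cylinder, and we
compose the extension with $h$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be an object of $\M$. There is a canonical bijection
$\pi_0(X) \cong \pi_0(\Pin(X))$ and, for every $n \ge 1$ and every object $x$
of $\Pin(X)$, a canonical isomorphism of groups
\[
\pi_n(X,x) \cong \pi_n(\Pin(X),x).
\]
They are natural in $X$.
\end{thm}

\begin{proof}
We use induction on $n$, for all $X$ at once. The cases $n = 0, 1$ are
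Proposition \ref{prop:low}, so let $n \ge 2$. Define $E$ by the cartesian
square on the right of the diagram
\[
\xymatrix@C=3.5pc{
\Omega_xX \ar[r] \ar[d] & E \ar[r] \ar[d]^p & P \ar[d]^{(p_1,p_0)} \\
D_0 \ar[r]_-{(x,\id)} & X \times D_0 \ar[r]_-{\id \times x} & X \times X .
}
\]
The outer rectangle is cartesian by definition, so the left square is
cartesian too. The morphism $p$ is a fibration. The projection $E \to D_0$ is
a base change of $p_0$, which is a trivial fibration because $X$ is fibrant.
So $E$ is weakly contractible.

By Lemma \ref{lemma:Pi}, Proposition \ref{prop:delta} applies to the image of
the left square under $\Pin$. We obtain isomorphisms
\begin{align*}
\pi_n(X,x) = \pi_{n-1}(\Omega_xX, c_x)
&\cong \pi_{n-1}(\Pin(\Omega_xX), c_x) && \text{(by induction)} \\
&\cong \pi_n(\Pin(X) \times \Pin(D_0), (x,\id)) && \text{(by $\delta$)} \\
&\cong \pi_n(\Pin(X), x).
\end{align*}
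The last one is the projection: $\pi_n$ preserves products and $\Pin(D_0)$ is
contractible.

A morphism $f : X \to X'$ and a morphism of path objects as in \ref{par:loop}
induce a morphism between the left squares that preserves base points. Hence
the three isomorphisms are natural. Taking $f = \id$ shows that they are also
compatible with changes of path object.
\end{proof}

\begin{coro}
Let $f : X \to Y$ be a morphism of $\M$. Then $\Pin(f)$ is a weak equivalence
if and only if $f$ induces bijections on $\pi_0$ and on $\pi_n(X,x)$ for all
$n \ge 1$ and $x : D_0 \to X$. This is the case when $f$ is a weak
equivalence.
\end{coro}

\begin{proof}
The first assertion is the naturality in Theorem \ref{thm:main}. If $f$ is a
trivial fibration, it lifts against all the morphisms $S^{k-1} \to D_k$, so
$\Pin(f)$ satisfies condition (4) of Theorem \ref{thm:we}. By Brown's
factorization lemma \cite[Section 1]{Brown}, a weak equivalence between
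fibrant objects is a section of a trivial fibration followed by a trivial
fibration. Both factors induce bijections on components and on homotopy
groups.
\end{proof}

\end{document}
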